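# Sharp variance bounds and shortest confidence intervals in randomized experiments with interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest asymptotic length, including the constant, of a confidence interval for an average causal effect that must be valid for every finite population. Units may interfere through a network of bounded degree, and competing intervals may have any form. Generalizing Aronow, Green and Lee [*Ann. Statist.* **42** (2014) 850–871], we construct a sharp variance bound on every such network. The associated Wald interval is locally minimax whenever the observed outcomes resemble independent draws. For clustered, temporal and spatial interference, we construct an interval that is locally minimax at every population. Under complete randomization, the interval of Aronow, Green and Lee turns out to be asymptotically shortest among all valid intervals.

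## 1. Introduction

We consider the problem of how short a confidence interval for an average causal effect can be when random assignment is the only source of randomness. The standard construction, due to Neyman [18], combines an estimator with an estimable upper bound on its unidentified variance. For the difference in means under complete randomization, Aronow, Green and Lee [1] found the best such bound, and hence the narrowest Wald interval around that estimator. Two questions remain. The first is what replaces their bound under complex designs and interference, which Harshaw, Middleton and Sävje [9] and Mikhaeil and Green [15] describe as unresolved. The second is whether some other construction, with a different estimator or with no variance estimate at all, gives shorter intervals.

In this paper, we address both questions for bounded outcomes and interference of bounded degree. On any such network, we characterize the sharp variance bound by a transport duality and estimate it. Theorem 1 shows that the resulting interval is always valid, and is locally minimax among all valid intervals when the observed outcomes resemble independent draws within strata. Theorem 2 concerns networks that can be cut into small pieces, such as clusters, time series and lattices. There we obtain a locally minimax interval with no condition on how the outcomes are arranged.

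Both theorems rest on one lower bound. It uses Stein's method instead of a likelihood expansion, because under interference the least favorable populations can have long-range dependence that is hidden from the data.

One implication is that the interval of [1] cannot be shortened by any method, whatever the true association between the potential outcomes. Another is that Neyman's principle that the superpopulation variance is conservative can fail on expander networks, even when the observed outcomes look like coin flips.

## 2. Setting

Consider a population of $N$ units. The assignment $Z=(Z_j)$ consists of independent, finitely valued variables with known laws. A coordinate may be the treatment of a unit or a cluster, or the whole assignment within a matched pair or small block.

Following Aronow and Samii [2], unit $i$ has an exposure $e_i(Z)$. It depends only on $Z_{S_i}$ for a known list of indices $S_i$, and every index appears in some list. The potential outcomes $y_{ie}$ are fixed elements of a closed set $\mathcal Y\subset[0,1]$. We identify the population with the table $y=(y_{ie})$. The analyst observes $D=(D_1,\dots,D_N)$, where $D_i=(Z_{S_i},Y_i)$ and $Y_i=y_{i,e_i(Z)}$.

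Two units are *neighbors* if their lists intersect. Let $I_i$ consist of $i$ and its neighbors. We assume throughout:

1. $|S_i|\le d$ and $|I_i|\le d$ for a constant $d$.
2. Each unit has a known stratum $s(i)$ in a fixed finite set. The stratum determines the law of $Z_{S_i}$, the exposure mapping and weights $c_{se}$. It may also record covariates.

Let $p_{se}>0$ be the exposure probabilities. The estimand is
$$\tau_N=\frac1N\sum_{i}\sum_e c_{s(i)e}\,y_{ie},$$
which includes direct, spillover and total effects.

Write $P_y$ for the law of $D$. A *prior* $\mu$ is a law on populations, and $P_\mu=\int P_y\,d\mu$. Priors are used only to measure length. A sequence of possibly randomized intervals $C_N$ is *honest* if
$$\liminf_N\ \inf_y P_y(\tau_N\in C_N)\ge1-\alpha .$$
We write $|C_N|$ for length and $z=\Phi^{-1}(1-\alpha/2)$.

The post-stratified estimator is $\hat\tau_N=\sum_{s,e}(N_s/N)c_{se}\bar Y_{se}$. Here $N_s$ is the stratum size, and $\bar Y_{se}$ is the observed mean in stratum $s$ under exposure $e$, or zero if that cell is empty. For an array $m=(m_{se})$ in $[0,1]$, and with $s=s(i)$, put
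$$t_i^m=\sum_e c_{se}\Big\{m_{se}+\frac{1\{e_i(Z)=e\}}{p_{se}}(Y_i-m_{se})\Big\},\qquad v(y,m)=\frac1N\operatorname{Var}_y\sum_i t_i^m. \tag{1}$$
If $m(y)$ is the array of population stratum means, then $\hat\tau_N=N^{-1}\sum_i t_i^{m(y)}+O_P(1/N)$. Thus $v(y)=v\{y,m(y)\}$ is the asymptotic variance of $N^{1/2}\hat\tau_N$. It involves products of potential outcomes, of one unit or of two neighbors, that are never observed together.

### 2.1. Earlier bounds

Without interference, Robins [22] obtained the sharp bound for binary outcomes, and [1] obtained it in general from Hoeffding's covariance bound. Later work treats the bootstrap [10], covariates [15, 26] and several arms [7]. Under interference, Aronow and Samii [2] and Park and Wager [20] give conservative variance estimators, and [9] optimizes over bounds that are quadratic forms. These papers take the point estimator as given.

Lower bounds have been of other kinds. Godambe and Joshi [8] treat unbiased estimators under a model. Kandiros, Harshaw and Sävje [12] and Karwa and Airoldi [13] study worst-case estimation risk under interference. Sudijono, Dobriban and Tchetgen Tchetgen [24] determine that risk to second order without interference. Those risks are maxima over a whole model, so they do not show how far an interval can adapt to the observed outcomes. Efficiency bounds under interference [21, 25] concern superpopulation parameters, as does the bound on interval length of Romano and Wolf [23].

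## 3. Sharp bounds on $v$ given the distribution of the data

Under interference, the data reveal more than marginal distributions, so we compare laws of the whole data set. Let $\rho(D,D')$ be the average over units of a distance that equals $|Y_i-Y_i'|$ if $Z_{S_i}=Z'_{S_i}$, and one otherwise. We also write $\rho$ for the induced Wasserstein distance between laws, a version of Ornstein's $\bar d$ distance.

Let $G=(G_{se})$ be an array of distributions on $\mathcal Y$, with means $m(G)$. Let $P_G$ be the law of $D$ when the $y_{ie}\sim G_{s(i)e}$ are independent. Call priors $(\mu_N)$ *compatible* with $G$ if $\rho(P_{\mu_N},P_G)\to0$. This condition involves only observable quantities. The sharp bound is
$$v^H(G)=\sup\Big\{\limsup_N \mathrm E_{\mu_N}v(y):\ (\mu_N)\text{ compatible with }G\Big\}. \tag{2}$$
With two arms, one stratum and no interference, compatibility fixes the limiting marginals of $y$. The supremum is then attained by the comonotonic coupling, as in [1]. In general, the following duality takes the place of Hoeffding's bound.

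**Lemma 1.** *For $\lambda\ge1$, let $w_N(\lambda,G)=\max_\mu\{\mathrm E_\mu v(y)-\lambda\rho(P_\mu,P_G)\}$. Then*
$$w_N(\lambda,G)=\min\big\{\mathrm E_Gf(D):\ f\text{ is }\lambda\text{-Lipschitz and }\mathrm E_yf(D)\ge v(y)\text{ for all }y\big\}. \tag{3}$$
*Moreover, $\lim_{\lambda\to\infty}\limsup_Nw_N(\lambda,G)=v^H(G)$, and the supremum in (2) is attained.*

A minimizer $f_{\lambda,G}$ in (3) is conservative for every population, even if $G$ is badly chosen. Ji, Lei and Spector [11] exploit the same feature of dual solutions in partial identification. To dispense with knowledge of $G$, fix a weakly dense sequence of arrays $G^1,G^2,\dots$ and define
$$\hat v^H_N=\min_{\lambda,k\le\log N}\{f_{\lambda,G^k}(D)\}_++\frac1{\log N},$$
where $\lambda$ and $k$ are positive integers.

**Proposition 1.** *As $N\to\infty$,*
$$\inf_yP_y\{\hat v^H_N\ge v(y)+1/(2\log N)\}\to1 .$$
*For every $G$ and every compatible $(\mu_N)$, $\limsup_N\mathrm E_{\mu_N}\hat v^H_N\le v^H(G)$.*

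## 4. Asymptotically shortest confidence intervals

Our first main result is that (2) limits every method of inference. Let $C^H_N=\hat\tau_N\pm z(\hat v_N^H/N)^{1/2}$.

**Theorem 1.** *The intervals $C_N^H$ are honest. For every $G$ and every compatible $(\mu_N)$,*
$$\limsup_N N^{1/2}\,\mathrm E_{\mu_N}|C^H_N|\le2z\{v^H(G)\}^{1/2}.$$
*Conversely, for every $G$ there is a compatible $(\nu_N)$ such that all honest intervals $C_N$ satisfy*
$$\limsup_N N^{1/2}\,\mathrm E_{\nu_N}|C_N|\ge2z\{v^H(G)\}^{1/2}.$$

**Remark 1.** Optimality has to be stated over a class of populations. An analyst can guess the entire table and analyze the residuals from the guess. This gives an honest interval of length $o(N^{-1/2})$ at the one population guessed.

*Outline of proof.* The substance is the converse. Start from a compatible prior under which the variance is near $v^H(G)$. We perturb it until the estimation error is nearly normal and nearly independent of the data, so that no interval can do better than the Wald interval.

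Stein's equation measures the departure from this situation. After a small amount of noise is added, the departure splits into two terms. One is observable, and an entropy argument shows that it is small. The other has the form $\mathcal AB(y)$, where $B$ is bounded and $\mathcal A$ generates an explicit Markov chain on populations. This term vanishes on averaging along the chain, which meanwhile alters only $o(N)$ units. The formal argument is in the Appendix.

## 5. Confidence intervals for arbitrary populations

When neighbors have related outcomes, one unit's outcome helps to predict another's, and $\hat\tau_N$ need not be efficient. We now optimize the estimator and the bound together.

The networks are *hyperfinite* if, for each $\eta>0$, deleting at most $\eta N$ units leaves connected components whose sizes are bounded independently of $N$. Examples are matched pairs, small blocks, bounded clusters and time series with bounded carryover. Interference of bounded range on a lattice, or on a planar graph of bounded degree [14], also qualifies.

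An *isomorphism* between sets of units is a bijection that preserves strata and the coincidences among entries of the lists $S_i$. A *local statistic* is an average over $i$ of a fixed function of the ball of fixed radius around $i$, together with its data. The function must be continuous in the outcomes and invariant under isomorphisms that preserve the center. Two sequences of populations are *locally equivalent* if the difference between their expectations of each local statistic tends to zero. When units are assigned independently and do not interfere, this means that they have asymptotically the same marginals within strata.

Fix $\eta\in(0,1/2)$, delete units as above, and call the components *blocks*. As in property testing on hyperfinite graphs [17], we group the blocks into finitely many isomorphism classes, fixing an identification within each class. Class $a$ contains $n_a$ blocks of $k_a$ units each.

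Round the outcomes in the blocks to the nearest point of a finite $\eta$-net of $\mathcal Y$. A block then has one of finitely many tables $x$ of potential outcomes, with total effect $\tau_a(x)$. Let $Q(h)$ be the law of its data when $x\sim h$, and let $h_0$ be uniform. Let $\mathcal T_a$ be the set of all functions $t$ of the block's rounded data with $\mathrm E_xt=\tau_a(x)$ for every $x$. Define
$$W_a(Q)=\min_{t\in\mathcal T_a}\max_h\Big\{\int\operatorname{Var}_x(t)\,(h+\eta h_0)(dx)-\frac{k_a}{\eta}\|Q(h)-Q\|_1\Big\}, \tag{4}$$
and let $t_a(Q)$ be the minimizer. This is a convex program whose size does not depend on $N$.

Let $\hat Q_a$ be the empirical law of the rounded data in class $a$. Define $N\tilde\tau_N$ by applying $t_a(\hat Q_a)$ to each block, summing, and adding the Horvitz–Thompson estimator of what remains of $N\tau_N$. This last term concerns only deleted units and rounding residuals, so its variance is at most $K_0^2\eta N$ for a known constant $K_0$. Put
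$$\tilde v_N=\frac1N\sum_an_aW_a(\hat Q_a),\qquad \tilde C_N=\tilde\tau_N\pm zN^{-1/2}\big\{(\tilde v_N)_+^{1/2}+(K_0+1)\eta^{1/2}\big\}.$$

**Theorem 2.** *Suppose that the networks are hyperfinite. There is a sequence $\eta=\eta_N\to0$ for which $\tilde C_N$ is honest and has the following property. For all honest intervals $C_N$ and every sequence of populations $(y_N)$, there is a locally equivalent sequence $(y_N')$ with*
$$\mathrm E_{y_N'}|C_N|\ \ge\ \mathrm E_{y_N}|\tilde C_N|-o(N^{-1/2}).$$

Thus one procedure minimizes the worst-case limiting length in all local equivalence classes at once.

**Remark 2.** For $t\in\mathcal T_a$, we have $\int\operatorname{Var}_x(t)\,h(dx)=\mathrm E_{Q(h)}t^2-\mathrm E_h\tau_a^2$. Apart from regularization, (4) therefore consists of a least squares problem for the estimator and a transport problem for the bound. For a single unit with two arms, the transport problem is the one solved in [1].

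## 6. Applications

### 6.1. Completely randomized experiments

In the design of [1], there is no interference, $n_1$ randomly chosen units are treated, $n_0$ others are controls, and the rest are unsampled.

**Corollary 1.** *In this design, suppose that $n_1/N\to p_1>0$ and $n_0/N\to p_0>0$. Let $H$ be any law on $\mathcal Y^2$, and let $\mathcal H$ be the set of laws with the same marginals. For all honest intervals $C_N$ for the average treatment effect, there are populations, not necessarily nested, whose empirical laws converge weakly to $H$ and along which*
$$\liminf_NN^{1/2}\mathrm E|C_N|\ge2z\Big\{\frac{1-p_1}{p_1}\operatorname{Var}_H(y_1)+\frac{1-p_0}{p_0}\operatorname{Var}_H(y_0)+2\sup_{h\in\mathcal H}\operatorname{Cov}_h(y_1,y_0)\Big\}^{1/2}.$$

The right-hand side is the limiting scaled length of the interval in [1]. The comonotonic length is thus unavoidable even when $H$ is far from comonotonic.

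### 6.2. Comparison with the superpopulation variance

The analogue of Neyman's conventional bound is
$$v^S(G)=\limsup_N\sum_{s,e}\frac{N_s}{N}\frac{c_{se}^2\operatorname{Var}(G_{se})}{p_{se}}.$$
Consider also a dyadic experiment. The vertices of a $k$-regular graph are treated independently with probability $1/2$, and the units are the edges. Outcomes are binary, and $\tau_N$ compares two treated endpoints with two untreated endpoints.

**Proposition 2.** *On hyperfinite networks, $v^H(G)\le v^S(G)$. In the dyadic experiment, suppose that each $G_{se}$ is a fair coin and that the second largest adjacency eigenvalue is at most a constant $\lambda_2\ge0$. Then*
$$v^S(G)=2,\qquad v^H(G)\ge\frac32+\frac2\pi\,\frac{k}{k+\lambda_2}.$$

Random regular graphs have second eigenvalue at most $2(k-1)^{1/2}+o_P(1)$ [5], so on them $v^H>v^S$ once $k\ge60$. Particular network variance estimators are known to be anticonservative in some cases [6]. Here Theorem 1 shows that no honest interval attains the superpopulation length over the compatible class.

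## 7. Discussion

Within the scope of Theorems 1 and 2, Neyman's construction loses nothing to first order, provided that the estimator and the bound are chosen well. We have taken the design as given, and assumed bounded outcomes, bounded degrees and finitely many strata. On networks that are not hyperfinite, $C_N^H$ remains honest when the observed outcomes are dependent, but we have not determined the shortest length in that case.

The results are asymptotic. Program (3) is exponentially large in $N$ even for binary outcomes, and (4) is exponentially large in the block size. Beyond small blocks, their main use is as a standard against which tractable methods, such as those of [9] and [20], can be judged.

## Appendix: Proofs

Below, $K$ denotes a constant that does not depend on $N$, the population or the interval. Subscripts indicate dependence on tuning parameters. We use four facts.

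**(a)** A $\lambda$-Lipschitz statistic has variance at most $K\lambda^2/N$, under $P_y$ or under any prior with independent units. This is the Efron–Stein inequality, since each $Z_j$ affects at most $d$ units.

**(b)** A sum of at most $N$ uniformly bounded variables, with a dependency graph of bounded degree, is asymptotically normal if its variance divided by $N^{2/3}$ tends to infinity [3].

**(c)** The function $v(y,m)$ is bounded, and
$$|v(y,m)-v(y',m')|\le \frac KN\sum_{i,e}\big(|y_{ie}-y'_{ie}|+|m_{s(i)e}-m'_{s(i)e}|\big).$$
Indeed, only neighbors contribute covariances to (1).

**(d)** If $(\mu_N)$ is compatible with $G$, then $\mathrm E_{\mu_N}|v(y)-v\{y,m(G)\}|\to0$. To see this, let
$$f=\frac1N\sum_{s(i)=s}1\{e_i(Z)=e\}\{Y_i-m_{se}(G)\}/p_{se}.$$
Then $\mathrm E_yf=(N_s/N)\{m_{se}(y)-m_{se}(G)\}$ and $\mathrm E_{\mu_N}|f|\le\mathrm E_G|f|+K\rho(P_{\mu_N},P_G)\to0$. Now apply (c).

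**Proof of Lemma 1.** Let $\mathcal F$ be the set of $\lambda$-Lipschitz functions with $P_G$-mean zero. It is convex and compact in the uniform norm. The Kantorovich–Rubinstein formula and the minimax theorem give
$$w_N=\max_\mu\min_{f\in\mathcal F}\mathrm E_\mu\{v(y)-f(D)\}=\min_{f\in\mathcal F}\max_y\{v(y)-\mathrm E_yf\}.$$
Adding a constant to $f$ turns this into (3).

By definition, $w_N$ is nonincreasing in $\lambda$, and $\limsup_Nw_N\ge v^H(G)$ for each $\lambda$. Since $w_N\ge0$, a maximizing prior satisfies $\rho(P_\mu,P_G)\le K/\lambda$ and $\mathrm E_\mu v\ge w_N$. Choose $N_1<N_2<\cdots$ with $w_{N_\lambda}(\lambda,G)\ge\limsup_Nw_N(\lambda,G)-1/\lambda$. Use the maximizers at these sizes and the independent prior at the others. This sequence is compatible, which proves both remaining claims. ∎

**Proof of Proposition 1.** By (3), (a) and Chebyshev's inequality, the first event fails with probability at most $K(\log N)^6/N$.

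Now fix $\lambda$ and $k$, and let $\zeta$ be the largest Wasserstein distance between $G^k_{se}$ and $G_{se}$. Then $\rho(P_{G^k},P_G)\le\zeta$, so
$$\mathrm E_{\mu_N}f_{\lambda,G^k}\le w_N(\lambda,G^k)+\lambda\zeta+o(1)\le w_N(\lambda,G)+2\lambda\zeta+o(1).$$
Taking the positive part adds $o(1)$, by (a) and $\mathrm E_yf_{\lambda,G^k}\ge0$. Let $N\to\infty$, then $\zeta\to0$, then $\lambda\to\infty$. ∎

### A.1. The lower bound in a finite model

We retain the independent assignments and condition 1 of Section 2. Unit $i$ now has a *type* $y_i$ in a finite set, and $Y_i$ is any known function of $(Z_{S_i},y_i)$. The estimand is $\tau_N=N^{-1}\sum_i\tau_i(y_i)$. Let $\rho_0$ be the fraction of units with $D_i\ne D_i'$, and also the induced Wasserstein distance. Fact (a) holds for $\rho_0$ as well.

**Proposition 3.** *Let $\pi=\bigotimes_i\pi_i$ be a product prior. Suppose that the following hold for constants $\kappa,M,\sigma>0$:*

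1. *Each value of $Z_{S_i}$, and each type under $\pi_i$, has probability at least $\kappa$.*
2. *There are functions $t_i(D_i)$ and $g_i(y_i)$ with $|g_i|\le M$, $t_i=\mathrm E_\pi(g_i\mid D_i)$, and $\mathrm E_yt_i=\tau_i(y_i)$ for all $y$.*
3. *The priors $\mu_N$ satisfy $\rho_0(P_{\mu_N},P_\pi)\to0$, and $V(y)=N^{-1}\operatorname{Var}_y\sum_it_i$ tends to $\sigma^2$ in $\mu_N$-probability.*

*Then there are priors $\nu_N$, obtained from $\mu_N$ by changing an expected $o(N)$ types, such that, uniformly over all randomized intervals $C$,*
$$P_{\nu_N}(\tau_N\in C)\le\mathrm E_{\nu_N}\Big\{2\Phi\Big(\frac{N^{1/2}|C|}{2\sigma}\Big)-1\Big\}+o(1). \tag{5}$$
*If the $S_i$ are disjoint, all units have the same specification, and $\mu_N$ and $\pi$ are i.i.d. laws, then $\nu_N$ is a mixture of i.i.d. laws.*

The integrand in (5) is bounded and concave in $|C|$. By Jensen's inequality, coverage $1-\alpha-o(1)$ therefore forces $N^{1/2}\mathrm E_{\nu_N}|C|\ge2z\sigma-o(1)$.

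Subtract the common $\pi$-mean from $g_i$, $t_i$ and $\tau_i$, and double $M$. We may thus assume that all three have mean zero and are bounded by $M$.

Write $\omega=(Z,y)$. For a set $A$ of units, let $I_A=\bigcup_{i\in A}I_i$. Let $\Omega_A$ consist of the coordinates $Z_j$ with $j\in\bigcup_{i\in A}S_i$ and the coordinates $y_k$ with $k\in I_A$. Let $R_A$ integrate out $\Omega_A$ under the design and $\pi$. Then $R_AR_{A'}=R_{A\cup A'}$. Outcomes outside $I_A$ do not involve $\Omega_A$. Hence $R_A$ maps functions of $D$ to functions of $D$, and acts on them as a conditional expectation under $P_\pi$.

Let $T_\delta$ be the average of $R_A$ when $A$ contains each unit independently with probability $\delta$. Let $\Delta_if(\omega)$ be the oscillation of $f$ as the coordinates in $\Omega_{I_i}$ vary and the others are held fixed. Note that $R_i\Delta_if=\Delta_if$.

Two lemmas are needed. The first adapts the familiar fact that noise operators reduce influences [19].

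**Lemma 2.** *If $|f|\le1$, then $\sum_i(\Delta_iT_\delta f)^2\le K_\delta$ at every $\omega$.*

**Proof.** Draw $A$, and an independent $\omega^*$ from the design and $\pi$. Let $\omega'$ equal $\omega^*$ on $\Omega_A$ and $\omega$ elsewhere, so that $T_\delta f(\omega)=\mathrm Ef(\omega')$. For each $i$, choose $\omega^i$ agreeing with $\omega$ off $\Omega_{I_i}$ so as to maximize $|b_i|$, where $b_i=T_\delta f(\omega^i)-T_\delta f(\omega)$.

Condition on $A\setminus I_i$ and on $\omega^*$ off $\Omega_{I_i}$. The noisy versions of $\omega$ and $\omega^i$ are then fixed and equal off $\Omega_{I_i}$. On $\Omega_{I_i}$, the noisy version of $\omega^i$ has a density $\vartheta_i$ with respect to the law of $\omega^*$. By condition 1 of the proposition, $\vartheta_i\le K$. This density depends on $A$ only through units within a bounded distance of $i$. Put
$$\xi_i=\delta^{-|I_i|}\,1\{I_i\subset A\}\,\vartheta_i(\omega^*).$$
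Then $\mathrm E\xi_i=1$ and $T_\delta f(\omega^i)=\mathrm E\{f(\omega')\xi_i\}$.

The $\xi_i$ are bounded by $K_\delta$, and each is correlated with at most $K$ others. Consequently
$$\sum_ib_i^2=\operatorname{Cov}\Big\{f(\omega'),\sum_ib_i\xi_i\Big\}\le K_\delta\Big(\sum_ib_i^2\Big)^{1/2}.$$
Finally, $\Delta_iT_\delta f\le2|b_i|$. ∎

Define
$$L_if=(1-R_i)\{(t_i+2M)(1-R_i)f\},\qquad\Psi f=N^{-1/2}\sum_iL_if,$$
so that $|L_if|\le K\Delta_if$. Let $\bar T=\varepsilon^{-1}\int_0^\varepsilon T_u\,du$. The second lemma averages an entropy over noise levels, a device related to that of Montanari [16].

**Lemma 3.** *Given $\gamma_N\to0$, there is $\varepsilon=\varepsilon_N\to0$ with the following property. Let $(D,J)$ have any joint law in which $J$ takes at most $N^2$ values and the law of $D$ is within $\rho_0$-distance $\gamma_N$ of $P_\pi$. Let the $f_j$ be functions of $D$ bounded by one. Then for each fixed $\delta$, uniformly over these choices,*
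$$\mathrm E\,(\Psi\bar TT_\delta f_J)(D)\to0 .$$

**Proof.** Let $q_j$ be the density of $D$ given $J=j$ with respect to $P_\pi$, and write $\operatorname{Ent}(q)=\mathrm E_\pi(q\log q)$.

The function $-\log P_\pi(D)$ is a sum over $i$ of functions of $D_i$ with values in $[0,2\log(1/\kappa)]$. Its means under the law of $D$ and under $P_\pi$ thus differ by at most $KN\gamma_N$. Each $D_i$ takes at most $\kappa^{-2}$ values, so by Fano's inequality the entropies of the two laws differ by $o(N)$. The Kullback–Leibler divergence of the first from the second is therefore $o(N)$. Conditioning on $J$ adds at most $2\log N$. Hence $\mathrm E\operatorname{Ent}(q_J)\le N\beta_N$ for a positive sequence $\beta_N\to0$ determined by $\gamma_N$ and $\kappa$. Take $\varepsilon=\beta_N^{1/2}$.

Fix $j$, and write $f=T_\delta f_j$ and $q=q_j$. If $i\notin I_A$, then $t_i$ does not involve $\Omega_A$, so $L_iR_Af=R_AL_if$. For the other $i$, both expressions are bounded by $KR_A\Delta_if$. Lemma 2 and the Cauchy–Schwarz inequality give
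$$|\Psi R_Af-R_A\Psi f|\le K_\delta(|A|/N)^{1/2}.$$
Thus $\Psi\bar Tf$ may be replaced by $\bar T\Psi f$, with error at most $K_\delta\varepsilon^{1/2}$.

Put $q_A=R_Aq$. Kullback–Leibler divergence dominates squared Hellinger distance, so
$$\mathrm E_\pi\{q_A^{1/2}-(R_iq_A)^{1/2}\}^2\le\operatorname{Ent}(q_A)-\operatorname{Ent}(q_{A\cup\{i\}})=:\Gamma_i(A).$$
Self-adjointness of the $R$'s, the Cauchy–Schwarz inequality and Lemma 2 now yield
$$\begin{aligned}|\mathrm E_\pi(qR_A\Psi f)|&\le KN^{-1/2}\sum_i\mathrm E_\pi\big(|q_A-R_iq_A|\,\Delta_if\big)\\&\le KN^{-1/2}\sum_i\Gamma_i(A)^{1/2}\big[\mathrm E_\pi\{q_A(\Delta_if)^2\}\big]^{1/2}\le K_\delta\Big\{\frac1N\sum_i\Gamma_i(A)\Big\}^{1/2}.\end{aligned}$$
When $A$ has inclusion probability $u$, differentiation (Russo's formula) gives
$$\mathrm E\sum_i\Gamma_i(A)=-(1-u)\frac{d}{du}\mathrm E\operatorname{Ent}(q_A).$$
The average of this over $u\in[0,\varepsilon]$ is at most $\operatorname{Ent}(q)/\varepsilon$. Averaging also over $J$ and using Jensen's inequality leaves the bound $K_\delta(\beta_N/\varepsilon)^{1/2}\to0$. ∎

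**Proof of Proposition 3.** Fix $\delta,\eta\in(0,1)$ and $\ell\ge1$. The argument has four stages.

(i) *Stein's equation.* Let $r_i=t_i-\tau_i$ and $r=N^{-1/2}\sum_ir_i$. Then $\tau_N\in C$ exactly when $r$ lies in an observable interval $C^*$ of length $N^{1/2}|C|$. Let
$$\chi(D,x)=\{1-\operatorname{dist}(x,C^*)/\eta\}_+,$$
averaged over any auxiliary randomization. Let $\bar\chi(D)$ be its mean when $x\sim\mathcal N(0,\sigma^2)$.

By [4], Lemma 2.4, the equation $\sigma^2F_0'-xF_0=\chi-\bar\chi$ has a solution with $|F_0|,|F_0'|\le K$ and with $F_0'$ Lipschitz with constant $K/\eta$. Here primes denote derivatives in $x$.

Put $F=\bar TT_\delta F_0$, with $\varepsilon$ chosen in stage (iii). Operators always act with $x$ fixed. Unless another argument is displayed, we substitute $x=r(\omega)$ afterwards. By Lemma 2, the quantities $\Delta_i=\Delta_iF+\Delta_iF'$ satisfy $\sum_i\Delta_i\le K_\delta N^{1/2}$.

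(ii) *An identity for every population.* Let $B(y)=\mathrm E_yF(D,r)$, and define
$$\mathcal AB(y)=N^{-1/2}\sum_i\int\{g_i(y_i')+\tau_i(y_i)+2M\}\{B(y')-B(y)\}\,\pi(dy'_{I_i}),$$
where $y'=y$ off $I_i$. We claim that, uniformly in $y$ and $C$,
$$\mathrm E_y\{rF-V(y)F'\}=\mathcal AB(y)+\mathrm E_y\Psi F+O(N^{-1/2}). \tag{6}$$
The implied constants may depend on $\delta$ and $\eta$.

Split $r_iF=r_iR_iF+r_i(1-R_i)F$, and let $b_i=\sum_{k\in I_i}r_k$. The function $R_iF$, evaluated at $x=r-N^{-1/2}b_i$, does not involve $Z_{S_i}$. It is therefore independent of the mean-zero variable $r_i$. A Taylor expansion gives
$$\mathrm E_y(r_iR_iF)=N^{-1/2}\mathrm E_y(r_ib_iF')+O(N^{-1/2}\mathrm E_y\Delta_i+N^{-1}).$$
The average $N^{-1}\sum_ir_ib_i$ has mean $V(y)$ and variance $O(1/N)$. Hence
$$N^{-1/2}\sum_i\mathrm E_y(r_iR_iF)=V(y)\mathrm E_yF'+O(N^{-1/2}). \tag{7}$$

Next, $R_it_i=0$, and for fixed $x$ the function $F$ depends on $y_i$ only through $D_i$. Condition 2 therefore gives
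$$R_i\{(t_i+2M)(1-R_i)F\}=R_i(t_iF)=R_i(g_iF).$$
Since $r_i=(t_i+2M)-(\tau_i+2M)$,
$$r_i(1-R_i)F=L_iF+R_i(g_iF)+(\tau_i+2M)(R_iF-F). \tag{8}$$

The last two terms involve $F\{D(\omega'),r(\omega)\}$, where $\omega'=(Z',y')$ is $\omega$ with $\Omega_{\{i\}}$ redrawn. Given $y$ and $y'$, the variable $U=N^{1/2}\{r(\omega')-r(\omega)\}$ is bounded, has mean zero, and involves only the old and new assignments in $\Omega_{I_i}$. Let $\omega^\circ$ be $\omega$ with those assignments set to fixed values. Then
$$F\{D(\omega'),r(\omega')\}-F\{D(\omega'),r(\omega)\}=N^{-1/2}U\,F'\{D(\omega^\circ),r(\omega^\circ)\}+O(N^{-1/2}\Delta_i+N^{-1}).$$
The first term on the right has mean zero by independence. The first term on the left has mean $B(y')$.

It follows that the last two terms of (8) have expectation equal to the $i$th integral in $\mathcal AB$, up to $O(N^{-1/2}\mathrm E_y\Delta_i+N^{-1})$. Here we also used $\mathrm E_\pi g_i=0$. Sum over $i$, multiply by $N^{-1/2}$ and add (7) to obtain (6).

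(iii) *Averaging along a Markov chain.* The factors $g_i+\tau_i+2M$ lie in $[0,4M]$. Thus $\mathcal A$ generates a continuous-time chain on populations. It jumps at rate at most $4MN^{1/2}$ and changes at most $d$ types per jump.

Start the chain from $\mu_N$, and let $\mu^\ell$ be its law at a time uniform on $[0,\ell]$. The forward equation gives
$$|\mathrm E_{\mu^\ell}\mathcal AB|\le2\sup|B|/\ell\le K/\ell .$$
The expected fraction of changed types is at most $K\ell N^{-1/2}$, and $V$ is Lipschitz in that fraction. So $\mu^\ell$ still satisfies condition 3. Choose $\varepsilon$ by Lemma 3 with $\gamma_N=\rho_0(P_{\mu_N},P_\pi)+N^{-1/4}$.

Since $|\Psi F'|\le K_\delta$ for all $x$, replacing $r$ by $N^{-1/2}\lfloor N^{1/2}r\rfloor$ changes $\Psi F$ by $o(1)$. The rounded variable takes $O(N)$ values, so Lemma 3 gives $\mathrm E_{\mu^\ell}\Psi F\to0$. Now (6) and Stein's equation imply
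$$\mathrm E_{\mu^\ell}\,\bar TT_\delta\chi\le\mathrm E_{\mu^\ell}\,\bar TT_\delta\bar\chi+K/\ell+o(1). \tag{9}$$

(iv) *Return to coverage.* Draw $\omega$ from the design and $\mu^\ell$. Obtain $\omega'=(Z',y')$ by applying the noise $\bar TT_\delta$, which redraws $\Omega_A$ for a set $A$ of expected size at most $(\delta+\varepsilon)N$. Then $Z'$ follows the design and is independent of $y'$. Let $\nu$ be the law of $y'$.

Given $A$, $y$ and $y'$, the variable $r(\omega')-r(\omega)$ is a difference of two centered sums over $I_A$, each with variance at most $K|A|/N$. Hence $\mathrm E|r(\omega')-r(\omega)|\le K(\delta+\varepsilon)^{1/2}$. The left side of (9) equals $\mathrm E\chi\{D(\omega'),r(\omega)\}$, and so is at least
$$P_\nu(\tau_N\in C)-K(\delta+\varepsilon)^{1/2}/\eta .$$
Among intervals of a given length, the centered one has the largest normal probability. Therefore
$$\mathrm E_{\mu^\ell}\bar TT_\delta\bar\chi=\mathrm E_\nu\bar\chi\le\mathrm E_\nu\big\{2\Phi\big(N^{1/2}|C|/(2\sigma)\big)-1\big\}+\eta/\sigma .$$

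This proves (5) with error $K(\delta^{1/2}/\eta+\eta+1/\ell)+o(1)$. Neither $\nu$ nor the error bounds depend on $C$. Take $\eta=\delta^{1/4}$ and $\ell=1/\delta$, and let $\delta\to0$ sufficiently slowly.

For the last assertion, $I_i=\{i\}$. Given the time and the noise level, the chain and the noise then act independently and identically on the units. ∎

### A.2. Proofs of the main results

We use the following *random rounding*. Take a finite $\eta$-net of $\mathcal Y$ that contains its endpoints. Move an outcome to one of the two adjacent net points so as to preserve its mean. Then, with probability $\eta$, replace it by a uniform net point. The expected displacement is at most $3\eta$, every net point has probability bounded below, and the law of the result is $K_\eta$-Lipschitz in total variation.

**Proof of Theorem 1.** If $n_{se}$ is the cell count, then
$$\hat\tau_N-\frac1N\sum_it_i^{m(y)}=\sum_{s,e}\frac{N_s}Nc_{se}\{\bar Y_{se}-m_{se}(y)\}\Big(1-\frac{n_{se}}{N_sp_{se}}\Big).$$
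This is $O_P(1/N)$ uniformly in $y$, since the last two factors are each $O_P(N_s^{-1/2})$. Honesty follows from Proposition 1, using (b) when $v(y)\ge(\log N)^{-2}$ and Chebyshev's inequality otherwise. The upper bound on length follows from Proposition 1 and Jensen's inequality.

For the converse, assume $v^H(G)>0$, take $(\mu_N)$ attaining (2), and fix a small $\eta$. Randomly round all potential outcomes independently. This turns $\mu_N$ into a prior $\mu_N'$. It turns the independent prior into a product prior $\pi$, with means $m'$. We have
$$\rho_0(P_{\mu_N'},P_\pi)\le K_\eta\,\rho(P_{\mu_N},P_G)\to0,\qquad\rho(P_\pi,P_G)\le3\eta .$$
Conditions 1 and 2 of Proposition 3 hold with
$$t_i=t_i^{m'},\qquad g_i=\sum_ec_{se}\{m'_{se}+(y_{ie}-m'_{se})/p_{se}\},\qquad s=s(i).$$

By (c) and (d), $\limsup_N\mathrm E_{\mu_N'}V\ge v^H(G)-K\eta$. Along a subsequence, the law of $V$ therefore converges to a limit whose support contains some $\sigma^2\ge v^H(G)-K\eta>0$.

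Condition $\mu_N'$ on the event $\mathcal E_N=\{|V-\sigma^2|\le\zeta_N\}$. If $f$ is 1-Lipschitz for $\rho_0$ and $\mathrm E_\pi f=0$, then (a) gives
$$\mathrm E_{\mu_N'}(f\mid\mathcal E_N)\le\frac{\mathrm E_{\mu'_N}|f|}{\mu_N'(\mathcal E_N)}\le\frac{KN^{-1/2}+\rho_0(P_{\mu_N'},P_\pi)}{\mu_N'(\mathcal E_N)}.$$
This tends to zero if $\zeta_N\to0$ slowly enough, so the conditioned priors satisfy condition 3.

Proposition 3 now provides arbitrarily large $N$ and a prior $\nu_N$ with $\rho(P_{\nu_N},P_G)\le4\eta$ for which (5) holds with error at most $\eta$. Choose an increasing sequence of such $N$ as $\eta\to0$, and use the independent prior at all other sizes. The resulting sequence is compatible with $G$, and Jensen's inequality completes the proof. ∎

**Proof of Theorem 2.** We first hold $\eta$ fixed. For a population $y$, let $h_a$ be the empirical law of the rounded tables in class $a$. Put $Q_a=Q(h_a)$ and $w(y)=N^{-1}\sum_an_aW_a(Q_a)$.

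(i) *Coverage and length.* By Remark 2, the term involving $h_0$ makes the objective in (4) strongly convex on the affine space $\mathcal T_a$. The objective is also Lipschitz in $Q$, uniformly in $t$. Hence $W_a$ is Lipschitz, and $t_a(\cdot)$ is unique and uniformly continuous.

Distinct blocks have independent assignments, so $\mathrm E_y\|\hat Q_a-Q_a\|_1\le K_\eta n_a^{-1/2}$. It follows that $\mathrm E_y|\tilde v_N-w(y)|\to0$ uniformly in $y$. All members of $\mathcal T_a$ have the same $Q_a$-mean. Replacing $t_a(\hat Q_a)$ by $t_a(Q_a)$ therefore changes $N\tilde\tau_N$ by
$$\sum_an_a\int\{t_a(Q_a)-t_a(\hat Q_a)\}\,d(\hat Q_a-Q_a)=o_P(N^{1/2}).$$

After this replacement, the estimator is an unbiased average of bounded, locally dependent terms. Taking $h=h_a$ in (4) shows that its standard deviation is at most $N^{-1/2}\{w(y)^{1/2}+K_0\eta^{1/2}\}$. Fact (b), or Chebyshev's inequality when the scaled variance vanishes, proves honesty. Moreover, uniformly in $y$,
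$$N^{1/2}\mathrm E_y|\tilde C_N|\le2z\,w(y)^{1/2}+K\eta^{1/2}+o(1). \tag{10}$$

(ii) *A least favorable law.* The expression in (4) is convex in $t$ and concave in $h$, and $h$ ranges over a simplex. We may therefore exchange the minimum and the maximum. Let $h_a^*$ be the resulting maximizer at $Q=Q_a$.

The Horvitz–Thompson estimator belongs to $\mathcal T_a$ and has variance at most $Kk_a$. Also $W_a(Q_a)\ge0$. Hence $w(y)\le K$ and $\|Q(h_a^*)-Q_a\|_1\le K\eta$.

Put $\pi_a=(h_a^*+\eta h_0)/(1+\eta)$, and let $t_a^*$ minimize $\mathrm E_{Q(\pi_a)}t^2$ over $\mathcal T_a$. Then
$$\int\operatorname{Var}_x(t_a^*)\,\pi_a(dx)\ge\frac{W_a(Q_a)}{1+\eta},\qquad\|Q(\pi_a)-Q_a\|_1\le K\eta. \tag{11}$$
In $L^2\{Q(\pi_a)\}$, the minimizer $t_a^*$ is orthogonal to the kernel of the map $t\mapsto\mathrm E_xt$ into $L^2(\pi_a)$. So it lies in the range of the adjoint, that is, $t_a^*=\mathrm E_{\pi_a}\{g_a(x)\mid\text{data}\}$ for some $g_a$. The map is a fixed matrix, and the weights in both inner products are bounded below. We may thus take $|g_a|\le K_\eta$.

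(iii) *The lower bound.* Apply Proposition 3 with blocks as units and with $\mu_N=\pi$ the product of the laws $\pi_a$. Hold the deleted units at their values in $y$. They contribute a known constant to $\tau_N$, and assignments that belong to no block serve as auxiliary randomization. The number of blocks is of order $N$. Along any subsequence on which the average block variance has a positive limit, condition 3 holds by the law of large numbers.

Under $\pi$, and hence under $\nu_N$, the drawn population $y'$ satisfies
$$\frac1N\sum_an_ak_a\|Q_a(y')-Q_a(y)\|_1\le K\eta \tag{12}$$
with probability tending to one. Suppose that $C$ has coverage at least $1-\alpha'$ for all populations, where $\alpha\le\alpha'\le(1+\alpha)/2$. The integrand in (5) is bounded, so some $y'$ satisfying (12) gives it expectation at least $1-\alpha'-o(1)$. Jensen's inequality and (11) then yield
$$N^{1/2}\mathrm E_{y'}|C|\ge2\Phi^{-1}(1-\alpha'/2)\{w(y)/(1+\eta)\}^{1/2}-o(1). \tag{13}$$
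If the average block variance tends to zero, then so does $w(y)$, and (13) is trivial with $y'=y$. The argument applies to a further subsequence of any sequence of triples $(y,C,\alpha')$, so the error in (13) is uniform.

(iv) *Local equivalence.* Fix a local statistic of radius $R$. At most $d^R\eta N$ units lie within distance $R$ of a deleted unit. Computing the statistic within blocks thus changes it by $O(\eta)$. Rounding changes it by at most its modulus of continuity at $\eta$. After these changes, its expectations under $y$ and $y'$ differ by $O(\eta)$, by (12).

Finally, let $\eta_N\to0$ so slowly that the uniform errors in the coverage, in (10) and in (13) still vanish. For honest $C_N$ we may take $\alpha'\to\alpha$. Comparing (10) with (13) proves the theorem. ∎

**Proof of Corollary 1.** Consider $N'\ge N$ units that are independently treated, assigned to control or left unsampled, with probabilities $p_1$, $p_0$ and $1-p_1-p_0$. Choose $N'=N+o(N)$ so that, with probability tending to one, there are at least $n_1$ treated units and $n_0$ controls.

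On this event, randomly select $n_1$ treated units, $n_0$ controls and $N-n_1-n_0$ of all the remaining units. Regard the last group as unsampled, and apply $C_N$ to the selected units in random order. By symmetry, they form a simple random sample, assigned as in Section 6.1. Their average effect differs from that of all $N'$ units by a centered variable with variance $O\{(N'-N)/N^2\}=o(1/N)$. Widening $C_N$ by a suitable $o(N^{-1/2})$ therefore gives an honest interval for the larger experiment.

Let $\bar v$ be the expression in braces in the corollary, which we may assume positive. Let $h^\eta$ be the comonotonic member of $\mathcal H$ after random rounding. Apply Proposition 3 with $\mu$ i.i.d. from $h^\eta$ and $\pi$ i.i.d. from the product of its marginals. Take $t_i$ and $g_i$ as in the proof of Theorem 1. Here $P_\mu=P_\pi$, and (1) gives $\sigma^2=\bar v+O(\eta)$.

The prior $\nu$ is a mixture of i.i.d. laws and changes only $o(N)$ types. The law indexing the mixture therefore tends to $h^\eta$ in probability. By (5), there are laws $h_N\to h^\eta$ such that, for $N$ units drawn independently from $h_N$,
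$$\mathrm E\big\{2\Phi\big(N^{1/2}|C_N|/(2\sigma)\big)-1\big\}\ge1-\alpha-o(1). \tag{14}$$
The left side depends only on the marginals of $h_N$. We may thus recombine these marginals using a copula of $H$.

Let $\eta\to0$ slowly. The recombined laws converge weakly to $H$, and so, in probability, do the empirical laws of the populations drawn from them. The integrand in (14) is bounded. We can therefore select fixed populations whose empirical laws converge to $H$ and for which (14) still holds. Jensen's inequality finishes the proof. ∎

**Proof of Proposition 2.** By (d), we may replace $v(y)$ by $v\{y,m(G)\}$. Let $t_i$ be $t_i^{m(G)}$ minus its $P_G$-mean. Under $P_G$, the $t_i$ are uncorrelated, and their average variance has upper limit $v^S(G)$.

On a hyperfinite network,
$$v\{y,m(G)\}^{1/2}\le(\mathrm E_yf)^{1/2}+K\eta^{1/2},\qquad f=\frac1N\sum_{\text{blocks }b}\Big(\sum_{i\in b}t_i\Big)^2.$$
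The statistic $f$ is $K_\eta$-Lipschitz, so under compatible priors its mean is at most $v^S(G)+o(1)$. Letting $\eta\to0$ proves the first claim.

In the dyadic experiment, both exposures have probability $1/4$, so $v^S(G)=2$. Let $\Lambda_{ij}$ be the number of endpoints shared by edges $i$ and $j$. The matrix $\Lambda$ has eigenvalue $2k$ on the constant vector, and its other eigenvalues lie in $[0,k+\lambda_2]$. Hence there is a centered Gaussian pair $(X,X')$ with
$$\operatorname{Cov}(X)=\operatorname{Cov}(X')=\mathrm{Id}+N^{-1}\mathbf 1\mathbf 1^{\mathsf T},\qquad\operatorname{Cov}(X,X')=\Lambda/(k+\lambda_2).$$
Give edge $i$ the outcome $1\{X_i>0\}$ when both endpoints are treated and $1\{X'_i>0\}$ when neither is. Use independent fair coins otherwise.

A fully treated edge and an untreated edge share no endpoint. Given $Z$, the relevant parts of $X$ and $X'$ are therefore independent. Each is distributed as a standard normal vector plus a common $\mathcal N(0,1/N)$ shift. The shifts change an expected fraction $O(N^{-1/2})$ of the signs, so this prior is compatible with $G$.

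With $\tau_i=(\operatorname{sgn}X_i-\operatorname{sgn}X_i')/2$,
$$v\{y,m(G)\}=\mathrm E_y\Big(\frac1N\sum_i\sum_{j\in I_i}t_it_j\Big)-\frac1N\sum_i\sum_{j\in I_i}\tau_i\tau_j .$$
The statistic in the first term is $K$-Lipschitz with $P_G$-mean 2, so that term has prior mean $2+o(1)$. The signs of two centered normal variables with correlation $u\ge0$ have correlation $(2/\pi)\arcsin u\ge2u/\pi$. Since $\sum_{j\in I_i}\Lambda_{ij}=2k$,
$$\sum_{j\in I_i}\mathrm E(\tau_i\tau_j)\le\frac12-\frac2\pi\frac k{k+\lambda_2}+o(1)$$
uniformly in $i$. The result follows. ∎
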